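\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Degenerate complex $k$-Hessian equations]{Laplacian and real Hessian estimates for degenerate complex $k$-Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact K\"ahler manifold, the solution of the complex $k$-Hessian equation with density $f\geq0$ is known to have bounded Laplacian if $f^{1/(k-1)}\in C^{1,1}$, or if $k\geq5$ and $f^{3/(2k-2)}\in C^{2,1}$.
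We prove this bound for all $2\leq k\leq n$, assuming only that $f^{1/(k-1)}$ is Lipschitz and quasi-plurisubharmonic.
This covers both conditions, and also $f^{2/(k-1)}\in C^{3,1}$.
We then bound the full real Hessian.
In particular, the solution is $C^{1,1}$ if $f^{\theta}\in C^{1,1}$ for some $0<\theta<1/(k-1)$, which is the optimal range up to its endpoint.
\end{abstract}

\maketitle

\section{Introduction}

The Laplacian estimate of Aubin \cite{Aubin} and Yau \cite{Yau} is a basic step in solving the complex Monge-Amp\`ere equation.
This paper concerns second-order estimates for the wider family of Hessian equations when the density may vanish.

Let $(M,\omega)$ be a connected compact K\"ahler manifold of complex dimension $n$, and let $2\leq k\leq n$.
The complex $k$-Hessian equation is
\begin{equation}\label{eq}
\binom{n}{k}\big(\omega+\sqrt{-1}\partial\bar\partial u\big)^{k}\wedge\omega^{n-k}=f\omega^{n},\qquad \int_{M}u\,\omega^{n}=0,
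\end{equation}
where $f\geq0$ must satisfy
\begin{equation}\label{comp}
\int_{M}f\omega^{n}=\binom{n}{k}\int_{M}\omega^{n}.
\end{equation}
In a unitary frame, put $W:=(\delta_{ij}+u_{i\bar j})$ and $\Delta u:=\sum_i u_{i\bar i}$.
Then \eqref{eq} reads $\sigma_{k}(W)=f$, with $\sigma_k$ the $k$-th elementary symmetric function of the eigenvalues.
We write $\Gamma_{k}:=\{\sigma_{1}>0,\dots,\sigma_{k}>0\}$, both for vectors and for Hermitian matrices, and call $u\in C^2(M)$ \emph{$k$-admissible} if $W\in\Gamma_{k}$.
For smooth $f>0$, a smooth $k$-admissible solution exists by Hou-Ma-Wu \cite{HMW} and Dinew-Ko{\l}odziej \cite{DK17}.
For $f\geq0$, a solution means a continuous $(\omega,k)$-subharmonic function satisfying \eqref{eq} in the sense of measures.
It is \emph{almost $C^{1,1}$} if $\Delta u$ is bounded.
This controls $u_{i\bar j}$ but not the pure derivatives $u_{ij}$.

Almost $C^{1,1}$ regularity under the condition $f^{1/(k-1)}\in C^{1,1}$ is due to B{\l}ocki \cite{Blocki} for $k=n$ and to Dinew-Pli\'s-Zhang \cite{DPZ} in general; see Zhang \cite{DZhang} for Hermitian manifolds.
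Lyu \cite{Lyu} obtained it for $f^{3/(2k-2)}\in C^{2,1}$, provided $k\geq5$.
Less is known about the real Hessian.
Following Chu-Tosatti-Weinkove \cite{CTW}, Chu-McCleerey \cite{CM} bounded it in terms of the $C^{2}$ norm of $f^{1/k}$.
In the opposite direction, by adapting an example of Wang \cite{Wang95}, it is shown in \cite{DPZ} that $f^{\theta}\in C^{1,1}$ does not imply $u\in C^{1,1}$ when $\theta>1/(k-1)$.
The recent $C^{2,\alpha}$ estimates for H\"older densities \cite{LWZ,Xu,JLZ} require a positive lower bound for $f$.

Our first theorem uses only a one-sided bound on second derivatives of $f^{1/(k-1)}$.
A hypothesis of this kind was introduced by Guan \cite{Guan} for the real Monge-Amp\`ere equation.

\begin{theorem}\label{thmA}
Let $2\leq k\leq n$, and let $u\in C^{4}(M)$ be a $k$-admissible solution of \eqref{eq}.
Suppose that $h:=f^{1/(k-1)}$ satisfies
\begin{equation}\label{hypA}
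0<h\leq K,\qquad |\nabla h|\leq K,\qquad \sqrt{-1}\partial\bar\partial h\geq-K\omega.
\end{equation}
Then $\|u\|_{C^{1}(M)}+\sup_{M}|\Delta u|\leq C$, where $C$ depends only on $K$ and $(M,\omega)$.
\end{theorem}

The second theorem passes from the Laplacian to the real Hessian.
Its hypothesis \eqref{hypB} holds, for instance, if $f^{1/k}\in C^{1,\alpha}$ with $\alpha>1-2/k$.

\begin{theorem}\label{thmB}
Let $2\leq k\leq n$, and let $u\in C^{4}(M)$ be a $k$-admissible solution of \eqref{eq} with $\Delta u\leq K$.
Suppose that for some $s\in(2-2/k,2]$,
\begin{equation}\label{hypB}
f^{\frac1k}(\exp_{x}v)+f^{\frac1k}(\exp_{x}(-v))-2f^{\frac1k}(x)\geq-K|v|^{s}
\end{equation}
for all $x\in M$ and $v\in T_{x}M$.
Then $\|u\|_{C^{2}(M)}\leq C$, where $C$ depends only on $K$, $s$, and $(M,\omega)$.
\end{theorem}

Neither constant depends on $\inf_{M}f$, so both theorems apply to degenerate equations.
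For $2\leq\gamma\leq4$, let $\cC^{\gamma}:=C^{j,\gamma-j}(M)$, where $j$ is the integer with $j<\gamma\leq j+1$.
Thus $\cC^{2}=C^{1,1}$, $\cC^{3}=C^{2,1}$, and $\cC^{4}=C^{3,1}$.

\begin{corollary}\label{cor}
Let $2\leq k\leq n$ and $2\leq\gamma\leq4$.
Let $f\geq0$ satisfy \eqref{comp}, with $f^{\theta}\in\cC^{\gamma}$ for some $\theta>0$.

$(i)$ If $\theta\leq\gamma/(2k-2)$, then \eqref{eq} has a unique solution, and it is almost $C^{1,1}$.

$(ii)$ If $\theta<\gamma/(2k-2)$ and $\theta\leq2/k$, then this solution belongs to $C^{1,1}(M)$.
\end{corollary}

For $\gamma=2$, part $(i)$ is the theorem of \cite{DPZ}.
For $\gamma=3$, it removes the restriction $k\geq5$ from \cite[Theorem 1.1]{Lyu} and its corollary.
For $\gamma=4$, it allows the larger exponent $2/(k-1)$; when $k=3$, this includes every nonnegative $f\in C^{3,1}$ satisfying \eqref{comp}.
Part $(ii)$ gives full $C^{1,1}$ regularity in each of the following cases, where $\varepsilon>0$ is arbitrarily small:
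\begin{itemize}
\item $f^{\theta}\in C^{1,1}$ with $\theta<1/(k-1)$, or $f^{1/(k-1)}\in C^{2,\varepsilon}$;
\item $k\geq4$, and $f^{\theta}\in C^{2,1}$ with $\theta<3/(2k-2)$, or $f^{3/(2k-2)}\in C^{3,\varepsilon}$.
\end{itemize}
The first case fills the gap between the exponent $1/k$ of \cite{CM} and the counterexamples of \cite{DPZ}, except for the value $\theta=1/(k-1)$.
We do not decide whether the real Hessian is bounded when $\theta=\gamma/(2k-2)$.

Theorem \ref{thmA} rests on an inequality of Aubin-Yau type for $\sigma_k$ that also retains the term $|\nabla\log f|^{2}/(k-1)$, and on a comparison of two auxiliary functions.
For Theorem \ref{thmB} we do not differentiate the equation.
We apply the maximum principle to averages of $u$ over geodesic balls, treating the radius as an additional variable.

\par\vspace{2mm}
\textbf{Notation.}
All constants may depend on $n$ and $k$; those depending on nothing else are \emph{universal}.
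In each proof, $c$ and $C$ denote positive constants with the dependence allowed in the statement.
\par\vspace{2mm}

Section 2 recalls the algebraic tools, and Section 3 proves the concavity inequality.
Theorem \ref{thmA} is proved in Section 4.
Theorem \ref{thmB} and Corollary \ref{cor} are proved in Section 5.
The proofs of three auxiliary lemmas are given in the Appendix (Section 6).

\section{Preliminaries}

We set $\sigma_{0}=1$, and $\sigma_{j}=0$ if $j<0$ or if $j$ exceeds the number of variables.
The vector $(\lambda|i)$ is $\lambda$ with $\lambda_{i}$ deleted, $\sigma_{j;i}:=\sigma_{j}(\lambda|i)$, and $\sigma_{j;il}$ is defined likewise.

\begin{lemma}[\cite{HS,Wang09}]\label{basic}
Let $k\geq2$.
If $\lambda\in\Gamma_{k}$, then $(\lambda|i)\in\Gamma_{k-1}$, $|\lambda|\leq\sigma_{1}$, and
\[
\sum_{i}\sigma_{k-1;i}=(n-k+1)\sigma_{k-1}\geq c\,\sigma_{1}^{\frac1{k-1}}\sigma_{k}^{1-\frac1{k-1}}.
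\]
The functions $\sigma_{k}^{1/k}$ and $(\sigma_{k}/\sigma_{1})^{1/(k-1)}$ are concave in $\Gamma_{k}$, and $\sigma_{k}/\sigma_{k-1}$ is concave in $\Gamma_{k-1}$.
Newton's inequality $\sigma_{j-1}\sigma_{j+1}\leq\sigma_{j}^{2}$ holds for all real vectors.
\end{lemma}

Fix a Hermitian matrix $A\in\Gamma_{k}$.
Let $S^{i\bar j}$ be the first derivatives of $\log\sigma_{k}$ at $A$, and put
\[
S(B):=S^{i\bar j}B_{i\bar j},\qquad \cS:=S(I),\qquad |\zeta|_{S}^{2}:=S^{i\bar j}\zeta_{i}\overline{\zeta_{j}}.
\]
By G{\aa}rding \cite{Garding}, for every Hermitian $B$ there are real numbers $\nu_{1},\dots,\nu_{k}$, the \emph{roots} of $B$ with respect to $A$, such that
\[
\sigma_{k}(A+tB)=\sigma_{k}(A)\prod_{a=1}^{k}(1+t\nu_{a}).
\]
Moreover, $B\in\Gamma_{k}$ if and only if all its roots are positive.
The roots of $B+cA$ are $\nu_a+c$, and
\[
S(B)=\sum_{a}\nu_{a},\qquad \|B\|^{2}:=-\frac{d^{2}}{dt^{2}}\Big|_{t=0}\log\sigma_{k}(A+tB)=\sum_{a}\nu_{a}^{2}.
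\]
We extend this seminorm to complex matrices by $\|B_{1}+\sqrt{-1}B_{2}\|^{2}:=\|B_{1}\|^{2}+\|B_{2}\|^{2}$ for Hermitian $B_1,B_2$.
If $A$ is diagonal, then
\begin{equation}\label{diag}
\|B\|^{2}=\|\operatorname{diag}B\|^{2}+\sum_{i\neq j}\frac{\sigma_{k-2;ij}}{\sigma_{k}}|B_{i\bar j}|^{2}.
\end{equation}

In the next lemma, $(i)$ is a trace version of \cite[Lemma 6.1]{Xu} (see also \cite[Lemma 2.2]{JLZ}), and $(iii)$ comes from Guan-Li-Li \cite[Lemma 3.2]{GLL}.

\begin{lemma}\label{norm}
Let $B$ and $B'$ be Hermitian.

$(i)$ $|\tr B|\leq\sigma_{1}(A)\|B\|$.

$(ii)$ If $-B'\leq B\leq B'$, then $\|B\|\leq S(B')$.

$(iii)$ $(k-1)\|B\|^{2}\geq|S(B)-\tr B/\sigma_{1}(A)|^{2}$, also for complex $B$.
\end{lemma}

\begin{proof}
The matrices $\|B\|A\pm B$ have nonnegative roots, hence nonnegative trace.
This is $(i)$.
The matrices $B'\pm B$ lie in $\overline{\Gamma}_k$, so $\|B'\pm B\|\leq S(B'\pm B)$, and $(ii)$ follows from the triangle inequality.
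For $(iii)$, differentiate the concave function $(\sigma_{k}/\sigma_{1})^{1/(k-1)}$ twice.
\end{proof}

For diagonal $A$, taking $B=B'$ to be a coordinate projection gives
\begin{equation}\label{lower}
\frac{\sigma_{k-1;i}}{\sigma_{k}}\geq\frac1{\sigma_{1}}\quad\text{in }\Gamma_{k},
\end{equation}
which is also true for $k=1$.
The next two lemmas are proved in the Appendix.
The first is a known fact.

\begin{lemma}\label{elliptic}
If $\lambda\in\Gamma_{k}$ and $\min_{j}\lambda_{j}\leq-\varepsilon\sigma_{1}$ with $\varepsilon>0$, then $\sigma_{k-1;i}\geq c\,\sigma_{k-1}$ for all $i$, where $c>0$ depends on $\varepsilon$.
\end{lemma}

\begin{lemma}\label{power}
Let $\phi\in C^{2}(M)$ be positive with $\|\phi\|_{\cC^{\gamma}}\leq K$, where $2\leq\gamma\leq4$, and let $a\geq1/2$.
Then
\[
\phi^{a}(\exp_{x}v)+\phi^{a}(\exp_{x}(-v))-2\phi^{a}(x)\geq-C|v|^{\min\{2,a\gamma\}}
\]
for all $x\in M$ and $v\in T_xM$, where $C$ depends only on $a$, $\gamma$, $K$, and $(M,\omega)$.
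\end{lemma}

For $\gamma=3$ and $a>1/2$, the underlying differential inequality is \cite[Lemma 2.3]{Lyu}.
For $\gamma=4$, the lemma also follows from the Fefferman-Phong decomposition into squares, as in \cite{Guan}.

\section{A concavity inequality}

All constants in this section are universal.
Let $\mu\in\Gamma_{k-1}\subset\mathbb{R}^{n-1}$, and define
\[
q:=\frac{\sigma_{k}(\mu)}{\sigma_{k-1}(\mu)},\qquad s_{j}:=\frac{\sigma_{k-2;j}(\mu)}{\sigma_{k-1}(\mu)}>0.
\]
The standard identities for symmetric functions give
\begin{equation}\label{ident}
\sum_{j}s_{j}\mu_{j}=k-1,\quad \sum_{j}s_{j}\mu_{j}^{2}=\sigma_{1}(\mu)-kq,\quad \frac{\partial q}{\partial\mu_{j}}=1-(\mu_{j}+q)s_{j}.
\end{equation}
A prime denotes differentiation in a fixed direction $d\in\mathbb{R}^{n-1}$.
Put
\[
\ell:=(\log\sigma_{k-1})'=\sum_{j}s_{j}d_{j},\qquad \cB:=\sum_{j}s_{j}d_{j}^{2}-q''.
\]
By concavity, $q''\leq0$ and $-\ell'\geq\ell^{2}/(k-1)$.

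\begin{lemma}\label{quot}
We have $\cB\geq c|q|\ell^{2}$.
If moreover $q<0$, and $\mu_{j}\geq-m$ for all $j$ with $m\geq0$, then
\[
(k-1)\cB\geq(|q|-Cm)\ell^{2}.
\]
\end{lemma}

\begin{proof}
Let $\bar s:=\sum_{j}s_{j}=(n-k+1)\sigma_{k-2}/\sigma_{k-1}$.
By Cauchy-Schwarz, $\ell^{2}\leq\bar s\cB$.
This settles the case $q\geq0$, where $q\bar s\leq n$ by Newton's inequality, and the case $|q|\bar s\leq1$.
Assume from now on that $q<0$ and $|q|\bar s>1$.
Concavity and \eqref{ident} give
\[
0\leq q\big(\mu+m(1,\dots,1)\big)\leq q+m(n-k+|q|\bar s),
\]
and therefore
\begin{equation}\label{sbar}
1/\bar s\leq\min\{|q|,nm\}.
\end{equation}

Use the inner product $(x,y)_{s}:=\sum_{j}s_{j}x_{j}y_{j}$, and set
\[
r_{j}:=\frac1{s_{j}}-\mu_{j}=\frac{\sigma_{k-1;j}}{\sigma_{k-2;j}},\qquad b_{j}:=\frac{(\mu_{j}s_{j})'}{s_{j}}.
\]
By \eqref{ident}, $|r|_{s}^{2}=k|q|+\sum_{j}r_{j}$.
If $\mu_{j}\geq0$, Newton's inequality for $(\mu|j)$ gives $r_{j}\leq\sigma_{k-1}/\sigma_{k-2}\leq n/\bar s$.
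If $\mu_{j}<0$, then $\sigma_{k-2;j}\geq\sigma_{k-2}$, so $1/s_{j}\leq n/\bar s$.
In that case both $r_{j}\leq n/\bar s+m$ and $r_{j}\leq(n/\bar s)^{1/2}|r|_{s}$ hold.
With \eqref{sbar}, we obtain
\begin{equation}\label{rbound}
|r|_{s}^{2}\leq C|q|\qquad\text{and}\qquad |r|_{s}^{2}\leq k|q|+Cm.
\end{equation}

Following Huisken-Sinestrari \cite{HS}, differentiate $kq=\sum_{j}\big(\mu_{j}-\mu_{j}^{2}/(\mu_{j}+r_{j})\big)$ twice.
Since each $r_{j}$ is concave,
\begin{equation}\label{HS}
-kq''=2|b|_{s}^{2}-\sum_{j}\mu_{j}^{2}s_{j}^{2}r_{j}''\geq2|b|_{s}^{2}.
\end{equation}
Next, \eqref{ident} gives $q'=\sum_j(1-\mu_js_j)d_j-q\ell=(r,d)_{s}-q\ell$.
Differentiating once more,
\[
-q''=(b,d)_{s}+q'\ell+q\ell'=(b,d)_{s}+\ell(r,d)_{s}+|q|(\ell^{2}-\ell').
\]
Hence
\begin{equation}\label{main}
\frac{k}{k-1}|q|\ell^{2}\leq-q''+|b|_{s}|d|_{s}+|\ell||r|_{s}|d|_{s}.
\end{equation}
By \eqref{HS} and the first bound in \eqref{rbound}, this yields $|q|\ell^{2}\leq C\cB$.
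By the second bound, and since $1+k/4\leq(k+1)/2$, the right-hand side of \eqref{main} is at most
\[
-q''+\frac12|b|_{s}^{2}+\frac{k+1}{2}|d|_{s}^{2}+\frac{|r|_{s}^{2}}{2k}\ell^{2}\leq\frac{k+1}{2}\cB+\Big(\frac{|q|}{2}+Cm\Big)\ell^{2}.
\]
As $\frac{k}{k-1}-\frac12=\frac{k+1}{2(k-1)}$, the second assertion follows.
\end{proof}

Now let $A\in\Gamma_{k}$ have eigenvalues $\lambda_{i}$, and put $\sigma_1:=\sigma_1(A)$ and $m:=\max\{0,-\min_{i}\lambda_{i}\}$.
Let $T_{i\bar jl}$ be a complex tensor that is symmetric in $i$ and $l$, and let $T_{l}$ be the matrix $(T_{i\bar jl})_{i,j}$.
Define
\[
X_{l}:=\frac{\tr T_{l}}{\sigma_{1}},\quad Y_{l}:=S(T_{l}),\quad N:=\sum_{l}\|T_{l}\|^{2},\quad N^{\circ}:=\sum_{l}\min_{z\in\mathbb{C}}\|T_{l}-zA\|^{2}.
\]
Note that $N^{\circ}=N-|Y|^{2}/k$, so $N$ and $N^{\circ}$ are unitarily invariant.

\begin{lemma}\label{key}
$(i)$ There are universal constants $C_{0},C>0$ such that
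\[
N\geq\frac{|Y|^{2}}{k-1}+\frac{\sigma_{1}^{2}}{\sigma_{1}+C_{0}m}|X|_{S}^{2}-C|X|\big(|X|+|Y|\big).
\]

$(ii)$ For a unit vector $\xi$, put $t_{j}:=\overline{T_{i\bar jl}\xi^{i}\xi^{l}}$.
Then, for every $\zeta\in\mathbb{C}^{n}$,
\[
|t|_{S}^{2}\leq C\sigma_{1}N,\qquad \big|S^{i\bar j}\zeta_{i}\overline{t_{j}}\big|\leq C|\zeta|\Big(\sqrt{\sigma_{1}\cS N^{\circ}}+\sqrt{N}\Big).
\]
\end{lemma}

The closest earlier form of $(i)$ that we know is due to Dong-Zhang \cite[Lemma 3.2]{DZ}.
It concerns the largest eigenvalue when $m/\sigma_1$ is small, and it loses a multiple of $|Y|^{2}$.
Here we need to gain $|Y|^{2}/(k-1)$, with exactly this coefficient.

\begin{proof}
We may assume that $A$ is diagonal.
For each $i$, define a quadratic form on $\mathbb{R}^{n}$, extended to $\mathbb{C}^n$ as a Hermitian form, by
\[
\cN_{i}(d):=\|\operatorname{diag}(d_1,\dots,d_n)\|^{2}+\sum_{j\neq i}\frac{\sigma_{k-2;ij}}{\sigma_{k}}|d_{j}|^{2}.
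\]
Since $T_{i\bar jj}=T_{j\bar ji}$, formula \eqref{diag} gives
\begin{equation}\label{split}
N\geq\sum_{i}\cN_{i}\big((T_{j\bar ji})_{j}\big).
\end{equation}
Fix $i$, and use the notation of Lemma \ref{quot} with $\mu=(\lambda|i)$ and the direction $\hat d:=(d|i)$.
Put
\[
p:=\lambda_{i}+q=1/S^{i\bar i},\qquad \pi:=(d_{i}+q')/p.
\]
From $\sigma_{k}(\lambda)=p\,\sigma_{k-1}(\mu)$ we get
\begin{equation}\label{decomp}
\|\operatorname{diag}(d)\|^{2}=\pi^{2}-\ell'-\frac{q''}{p},\qquad \cN_{i}=\pi^{2}+\cM,\quad \cM:=-\ell'+\frac{\cB}{p}.
\end{equation}
Here $(\pi,\hat d)$ are linear coordinates on $\mathbb{R}^{n}$, and $\cM$ is a positive definite quadratic form in $\hat d$.

$(i)$ Consider the linear forms $\mathsf{X}(d):=\sum_{j}d_{j}/\sigma_{1}$ and $\mathsf{Y}(d):=\sum_{j}S^{j\bar j}d_{j}$.
By homogeneity, the bilinear form of $\cM$ satisfies $\cM(\mu,\hat d)=\ell+p^{-1}\sum_{j\neq i}s_{j}\mu_{j}d_{j}$.
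Thus \eqref{ident} gives
\[
\mathsf{Y}=\pi+\ell,\qquad \sigma_{1}\mathsf{X}=p\pi+p\,\cM(\mu,\hat d)-\lambda_{i}\ell.
\]
Let $(\cdot,\cdot)_{*}$ be the inner product on linear forms dual to $\cN_{i}$, and let $\kappa:=(\ell,\ell)_{*}=\sup\ell^{2}/\cM$.
Using $\ell(\mu)=k-1$ and $\cM(\mu,\mu)=k-1+(\sigma_{1}(\mu)-kq)/p$, we compute
\begin{equation}\label{gram}
\sigma_{1}^{2}(\mathsf{X},\mathsf{X})_{*}=p\sigma_{1}-(k-1)p\lambda_{i}+\lambda_{i}^{2}\kappa,\qquad \sigma_{1}(\mathsf{X},\mathsf{Y})_{*}=kp-\lambda_{i}\kappa.
\end{equation}
We claim that
\begin{equation}\label{kappa}
|\lambda_{i}|\kappa\leq Cp,\qquad \lambda_{i}^{2}\kappa\leq(k-1)p\lambda_{i}+C_{0}pm.
\end{equation}
Lemma \ref{quot} gives $p\cM\geq c(p+|q|)\ell^{2}\geq c|\lambda_{i}|\ell^{2}$, which is the first inequality.
If $\lambda_{i}\leq0$, then $|\lambda_{i}|\leq m$, and the second follows from the first.
Suppose that $\lambda_{i}>0$.
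We have
\[
(k-1)p\cM\geq p\ell^{2}+(k-1)\cB\geq(\lambda_{i}-Cm)\ell^{2},
\]
by $\lambda_{i}\leq p$ if $q\geq0$, and by Lemma \ref{quot} if $q<0$.
So $(\lambda_{i}-Cm)\kappa\leq(k-1)p$.
Multiplying by $\lambda_{i}$ and using the first inequality proves \eqref{kappa}.

Set $\Theta:=\sigma_{1}^{2}S^{i\bar i}/(\sigma_{1}+C_{0}m)$ and $\mathsf{Z}:=\mathsf{Y}-\mathsf{X}$.
By \eqref{gram}, \eqref{kappa}, and Lemma \ref{norm}$(iii)$,
\[
(\mathsf{X},\mathsf{X})_{*}\leq1/\Theta,\qquad |(\mathsf{X},\mathsf{Z})_{*}|\leq C/\Theta,\qquad (\mathsf{Z},\mathsf{Z})_{*}\leq k-1.
\]
Every linear form $\mathsf{L}$ satisfies $\cN_{i}(d)\geq2\mathsf{L}(d)-(\mathsf{L},\mathsf{L})_{*}$.
Given $d$, choose $\mathsf{L}=\frac{\mathsf{Z}(d)}{k-1}\mathsf{Z}+\Theta\,\mathsf{X}(d)\,\mathsf{X}$.
Then
\[
\cN_{i}(d)\geq\frac{|\mathsf{Z}(d)|^{2}}{k-1}+\Theta|\mathsf{X}(d)|^{2}-C|\mathsf{X}(d)||\mathsf{Z}(d)|.
\]
This extends to complex $d$ by taking real and imaginary parts.
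Inserting it in \eqref{split} proves $(i)$.

$(ii)$ It suffices to show that, for all indices,
\begin{equation}\label{entry}
S^{j\bar j}|T_{i\bar jl}|\leq C\sqrt{\sigma_{1}S^{j\bar j}N^{\circ}}+\sqrt{N},
\end{equation}
because $1/\sigma_{1}\leq S^{j\bar j}\leq\cS$.
For $i\neq j$, applying \eqref{lower} to $(\lambda|j)\in\Gamma_{k-1}$ gives $\sigma_{k-2;ij}/\sigma_{k}\geq S^{j\bar j}/(2\sigma_{1})$.
So \eqref{entry} follows from \eqref{diag} if $i\neq j$, and by symmetry if $l\neq j$.

It remains to treat $T_{i\bar ii}$.
Take $d=(T_{j\bar ji})_{j}$, so that $S^{i\bar i}T_{i\bar ii}=\pi-q'/p$.
By \eqref{decomp}, $|\pi|^{2}\leq N$.
The quadratic form $q''$ is unchanged when a multiple of $\lambda$ is added to $d$.
Hence \eqref{decomp} and \eqref{diag} give $\cB/p\leq N^{\circ}$.
Finally,
\[
q'=\sum_{j\neq i}d_{j}-\sum_{j\neq i}s_{j}\mu_{j}d_{j}-q\ell,
\]
where $1/s_{j}\leq2\sigma_{1}$ and $|q|\leq p+|\lambda_{i}|\leq2\sigma_{1}$ by \eqref{lower}.
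Cauchy-Schwarz, \eqref{ident}, and Lemma \ref{quot} now give $|q'|^{2}\leq C\sigma_{1}\cB\leq C\sigma_1pN^{\circ}$.
This proves \eqref{entry}.
\end{proof}

\section{Laplacian estimate}

As in Hou-Ma-Wu \cite{HMW}, we distinguish two cases according to the smallest eigenvalue.
Their auxiliary function contains $|\nabla u|^{2}$, and this would bring the uncontrolled derivatives $u_{ij}$ into the error $|X||Y|$ of Lemma \ref{key}.
We therefore start without a gradient term.
It is added only in a second function, designed to attain its maximum where the equation is uniformly elliptic.

\begin{proof}[Proof of Theorem \ref{thmA}]
The norm $\|u\|_{C^{0}(M)}$ is bounded in terms of $\sup_{M}f$; see \cite{DK14,HMW}.
We shall prove that
\begin{equation}\label{HMW}
\sup_{M}\sigma_{1}(W)\leq C\beta,\qquad \beta:=1+\sup_{M}|\nabla u|^{2}.
\end{equation}
The theorem then follows from the blow-up argument of Dinew-Ko{\l}odziej \cite{DK17}, which uses only \eqref{HMW} and the bounds for $|u|$ and $f$.
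Namely, if $\beta$ were unbounded along a sequence of solutions, rescaling by $\sqrt\beta$ would produce a nonconstant bounded Lipschitz $k$-subharmonic function on $\mathbb{C}^{n}$ with zero $k$-Hessian measure.
Their Liouville theorem states that no such function exists.

Let $L:=S^{i\bar j}\partial_{i}\partial_{\bar j}$, with coefficients evaluated at $W$.
At a given point, take normal coordinates in which $W$ is diagonal, with $\lambda_{1}\geq\dots\geq\lambda_{n}$.
We use Lemma \ref{key} with $T_{i\bar jl}=u_{i\bar jl}$, so that $X=\partial\log\sigma_{1}$ and $Y=\partial\log f$.
By Lemma \ref{basic} and \eqref{hypA},
\begin{equation}\label{trace}
Lu=k-\cS,\qquad \cS\geq\frac{c\,\sigma_{1}^{1/(k-1)}}{h},\qquad 1+|Y|\leq\frac{C}{h},
\end{equation}
and $(\log f)_{l\bar l}\geq-|Y_{l}|^{2}/(k-1)-C/h$.
Differentiate $\log\sigma_{k}(W)=\log f$ twice and commute covariant derivatives.
This gives
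\begin{equation}\label{fourth}
\sum_{i}S^{i\bar i}u_{l\bar li\bar i}\geq E_{l}-\frac{C}{h}-C_{1}\sigma_{1}\cS,\qquad E_{l}:=\|T_{l}\|^{2}-\frac{|Y_{l}|^{2}}{k-1},
\end{equation}
where $C_{1}$ depends only on the curvature.
By Lemmas \ref{norm}$(iii)$ and \ref{key}$(i)$,
\begin{equation}\label{El}
E_{l}\geq-\frac{C|X|}{h},\qquad \sum_{l}E_{l}\geq\frac{\sigma_{1}^{2}}{\sigma_{1}+C_{0}m}|X|_{S}^{2}-C|X|^{2}-\frac{C|X|}{h}.
\end{equation}

Let $\psi(t):=-\delta^{-1}\log(t+\sup_M|u|+1)$, with $\delta>0$ chosen so that $-\psi'\geq nC_{1}+1$ on the range of $u$.
Then $\psi''=\delta\psi'^{2}$.
Put $\varepsilon:=\delta/C_{0}$, and let $x_{1}$ be a maximum point of
\[
G_{1}:=\log\sigma_{1}+\psi(u).
\]

\par\vspace{2mm}
\textbf{Case 1:} $\lambda_{n}\geq-\varepsilon\sigma_{1}$ at $x_{1}$.
At this point $X=-\psi'\partial u$, so $\psi''|\partial u|_{S}^{2}=\delta|X|_{S}^{2}$ and $|X|^{2}\leq C\beta$.
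By \eqref{trace}--\eqref{El},
\[
0\geq LG_{1}\geq\Big(\frac{\sigma_{1}}{\sigma_{1}+C_{0}m}-1+\delta\Big)|X|_{S}^{2}+\cS-C-\frac{C}{\sigma_{1}}\Big(|X|^{2}+\frac{1+|X|}{h}\Big).
\]
The first coefficient is nonnegative, since $C_{0}m\leq\delta\sigma_{1}$.
If $\sigma_{1}\geq\beta$, we conclude that $\cS\leq C/h$, and then $\sigma_{1}\leq C$ by \eqref{trace}.
In either event $\sigma_{1}(x_1)\leq C\beta$, which proves \eqref{HMW}.

\par\vspace{2mm}
\textbf{Case 2:} $\lambda_{n}<-\varepsilon\sigma_{1}$ at $x_{1}$.
Fix $\eta\in(0,1/8]$ with $e^{\eta}\leq(2+\varepsilon)/(2+\varepsilon/2)$, and let $x_{2}$ be a maximum point of
\[
G_{2}:=\log(2\sigma_{1}-\lambda_{n})+\psi(u)+\frac{\eta}{\beta}|\nabla u|^{2}.
\]
Then
\[
G_{1}(x_{2})+\log\Big(2-\frac{\lambda_{n}}{\sigma_{1}}\Big)(x_{2})+\eta\geq G_{2}(x_{2})\geq G_{2}(x_{1})\geq G_{1}(x_{2})+\log(2+\varepsilon).
\]
Thus $\lambda_{n}\leq-\varepsilon\sigma_{1}/2$ at $x_{2}$, and Lemma \ref{elliptic} gives $S^{i\bar i}\geq c\cS$ there for all $i$.
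We may assume that $\sigma_{1}(x_{2})$ is large.
Then \eqref{trace} gives $1+|Y|+1/h\leq C\cS$.

Extend the unit eigenvector for $\lambda_{n}$ at $x_{2}$ to a field $\xi$ by radial parallel transport.
The function $P:=2\sigma_{1}-W(\xi,\bar\xi)$ touches $2\sigma_{1}-\lambda_{n}$ from below at $x_{2}$, so we may use it in $G_{2}$.
By \eqref{fourth} and \eqref{El}, at $x_2$,
\[
LP\geq\sum_{l\leq n}E_{l}+\sum_{l<n}E_{l}-C\sigma_{1}\cS\geq\cS\big(c\sigma_{1}|X|^{2}-C|X|^{2}-C\sigma_{1}\big)\geq-C\sigma_{1}\cS.
\]
Put $Q:=\sum_{i}S^{i\bar i}\big(u_{i\bar i}^{2}+\sum_{j}|u_{ij}|^{2}\big)$, so that $Q\geq c\sigma_{1}^{2}\cS$.
Differentiating the equation once, and using Cauchy-Schwarz, we get
\[
L|\nabla u|^{2}\geq Q-C\beta\cS,\qquad \big|\partial|\nabla u|^{2}\big|_{S}^{2}\leq2\beta Q.
\]
The first-order condition at $x_{2}$ therefore gives $|\partial\log P|_{S}^{2}\leq4\eta^{2}Q/\beta+C\beta\cS$.
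Since $P\geq\sigma_1$ and $L\psi(u)\geq-C$, the second-order condition yields
\[
0\geq\frac{\eta-4\eta^{2}}{\beta}Q-C\beta\cS\geq\Big(\frac{c\sigma_{1}^{2}}{\beta}-C\beta\Big)\cS.
\]
So $\sigma_{1}(x_{2})\leq C\beta$.
As $\sigma_{1}\leq2\sigma_{1}-\lambda_{n}\leq3\sigma_{1}$ on $M$, this proves \eqref{HMW}.
\end{proof}

\section{Real Hessian estimate}

Let $u$ be as in Theorem \ref{thmB}.
Since $-n<\Delta u\leq K$, linear theory and Lemma \ref{basic} give $\|u\|_{C^{1}(M)}+\sup_M|W|\leq C$.

Given $x\in M$ and a unit vector $\xi\in T_{x}^{1,0}M$, choose a unitary frame with first vector $\xi$.
It identifies $T_{x}M$ with $\mathbb{C}^{n}$.
Write $\av{\cdot}$ for the mean over $\{y\in\mathbb{C}^{n}:|y|<1\}$, and define
\[
a(x,\rho):=\frac{\av{u(\exp_{x}\rho y)}-u(x)}{\rho^{2}},\qquad b(x,\xi,\rho):=\frac{\av{u(\exp_{x}\rho y)\,\bar y_{1}^{2}}}{\rho^{2}}.
\]
As $\rho\to0$, these tend to $\Delta u/(n+1)$ and $c_{n}\nabla^{2}u(\xi,\xi)$, respectively, where $c_{n}:=\frac12\av{|y_1|^4}$.

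Extend the frame from $x$ by radial parallel transport.
Then $b$ becomes a function on a neighborhood of $x$.
Let $W(y)\in\Gamma_{k}$ be the matrix $W$ at $\exp_{x}\rho y$ in this frame, and put $D:=\rho\,\partial/\partial\rho$.
The proof of the following lemma is given in the Appendix.

\begin{lemma}\label{expand}
There is $\rho_{0}\in(0,1/2)$ such that the following hold at $x$ for $0<\rho\leq\rho_{0}$, with $\Lambda:=\max_{\xi}|b(x,\xi,\rho)|$.
All constants depend only on $K$ and $(M,\omega)$.

$(i)$ $|a|\leq C$ and $\Lambda\leq C\log(1/\rho)$.

$(ii)$ $a_{i\bar j}=\rho^{-2}\big(\av{W}-W(0)\big)_{i\bar j}+O(1)$.

$(iii)$ $(\re b)_{i\bar j}=\rho^{-2}\av{W\re\bar y_{1}^{2}}_{i\bar j}+O(1+\Lambda)$.

$(iv)$ $b_{\bar j}=\rho^{-1}T_{1\bar j1}+O(1)$, for a tensor $T_{i\bar jl}$ that is symmetric in $i,l$ and satisfies
\[
T_{l}=\av{W(1-|y|^{2})\bar y_{l}}+O(\rho^{2}).
\]

$(v)$ Each of $D(D+2)a$ and $D(D+2)\re b$ has the form $\av{\sigma_{1}(W)\kappa}+O(\rho)$, where $\kappa(y)$ is a fixed even polynomial with $\av{\kappa}=0$.
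\end{lemma}

Averaging through the exponential map goes back to Demailly \cite{Demailly}, and the term $\rho^{\alpha}$ below is in the spirit of Ishii-Lions \cite{IL}.
Strict concavity was used to compare different scales, along a parabolic flow and for positive $f$, in \cite{JLZ}.
In our argument, maximality in $\rho$ forces $\sigma_{1}(W)$ to oscillate on the ball.
Maximality in $x$ forces near equality in Jensen's inequality, which rules out this oscillation.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $C_{2}\geq1$ be such that the error matrix in Lemma \ref{expand}$(iii)$ has operator norm at most $C_{2}(1+\Lambda)$.
Put
\[
A_{1}:=2C_{2},\qquad A_{2}:=2\sup_{M}e^{-A_{1}u},\qquad \alpha:=\frac13\Big(s-2+\frac2k\Big)\in\Big(0,\frac13\Big],
\]
and consider, for $0\leq\rho\leq\rho_{0}$,
\[
H(x,\xi,\rho):=e^{-A_{1}u}|b|+A_{2}a+\rho^{\alpha}.
\]
For our fixed $u\in C^{4}$, the functions $a$ and $b$ differ from their limits at $\rho=0$ by $o(\rho^{\alpha})$.
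Hence $H$ attains its maximum at some $(x,\xi,\rho)$ with $\rho>0$, and there $|b|=\Lambda$.
It suffices to bound this $\Lambda$.
Indeed, $H$ is then bounded above, and its values at $\rho=0$ bound all the derivatives $u_{ij}$.

Suppose that $\Lambda$ is large.
By Lemma \ref{expand}$(i)$, $\rho\leq e^{-c\Lambda}$ is small; in particular $\rho<\rho_{0}$.
Multiplying $\xi$ by a unit complex number, we may assume $b=\Lambda$ at the maximum point.
Set
\[
\varepsilon:=\frac{e^{-A_{1}u(x)}}{A_{2}}\in\Big[c,\frac12\Big],\qquad \chi(y):=1+\varepsilon\re\bar y_{1}^{2}.
\]
The weight $\chi$ is even, $1/2\leq\chi\leq3/2$, and $\av{\chi}=1$.
By convexity, $\av{W\chi}\in\Gamma_{k}$.

\par\vspace{2mm}
\textbf{Step 1:} \emph{Variation of the radius.}
The function obtained from $H$ by replacing $|b|$ with $\re b$ has a maximum at the same point.
Apply $D(D+2)$ to it.
Lemma \ref{expand}$(v)$ gives an even function $\kappa$, with $|\kappa|\leq C$ and $\av{\kappa}=0$, such that $\av{\sigma_{1}(W)\kappa}+\alpha(\alpha+2)\rho^{\alpha}\leq C\rho$.
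Since $\rho$ is small and $\sigma_1(W)>0$,
\begin{equation}\label{osc}
|\av{\sigma_{1}(W)\kappa}|\geq\alpha\rho^{\alpha},\qquad \sigma_{1}(\av{W\chi})\geq c\rho^{\alpha}.
\end{equation}

\par\vspace{2mm}
\textbf{Step 2:} \emph{Variation of the center.}
Put $\Omega:=e^{-A_{1}u}|b|$, $\zeta_{i}:=\overline{b_{\bar i}}/\Lambda$, and $Z_{i}:=(\log\Omega)_{i}-\zeta_{i}$.
At $x$ we have $b_{i}/\Lambda=2Z_{i}+\zeta_{i}+2A_{1}u_{i}$.
Differentiating $\log|b|=\re\log b$ twice and eliminating $b_{i}$, we find
\[
\frac{\Omega_{i\bar j}}{\Omega}=\frac{(\re b)_{i\bar j}}{\Lambda}-A_{1}u_{i\bar j}-A_{1}\big(u_{i}\overline{\zeta_{j}}+\zeta_{i}u_{\bar j}\big)+Z_{i}\overline{Z_{j}}.
\]
Define
\[
\tau:=\frac14\varepsilon A_{1}\Lambda\rho^{2},\qquad t_{j}:=\overline{T_{1\bar j1}},\qquad E_{i\bar j}:=-\varepsilon A_{1}\rho\big(u_{i}\overline{t_{j}}+t_{i}u_{\bar j}\big).
\]
Then $c\Lambda\rho^{2}\leq\tau\leq C\rho$.
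By Lemma \ref{expand}$(ii)$--$(iv)$ and the choice of $A_{1}$, we have the matrix inequality
\[
0\geq\frac{\rho^{2}}{A_{2}}(H_{i\bar j})\geq\av{W\chi}-W(0)+4\tau\big(I-W(0)\big)-2\tau I+E-C\rho^{2}I.
\]
For large $\Lambda$ we have $C\rho^{2}\leq\tau$, and therefore
\begin{equation}\label{matrix}
(1+4\tau)W(0)\geq A+E,\qquad A:=\av{W\chi}+\tau I\in\Gamma_{k}.
\end{equation}
From now on, $S$, $\cS$, and $\|\cdot\|$ are taken at this matrix $A$.
Note that $\sigma_{1}(A)\leq C$.

\par\vspace{2mm}
\textbf{Step 3:} \emph{The defect in Jensen's inequality.}
Let $\nu_{1}(y)\geq\dots\geq\nu_{k}(y)>0$ be the roots of $W(y)$ with respect to $A$.
Their arithmetic and geometric means are
\[
\bar\nu(y)=\frac{S(W(y))}{k},\qquad G(y)=\Big(\frac{f(\exp_{x}\rho y)}{\sigma_{k}(A)}\Big)^{\frac1k}.
\]
Since $S(A)=k$,
\begin{equation}\label{J}
J:=1-\av{G\chi}=\frac{\tau\cS}{k}+\av{(\bar\nu-G)\chi}\in(0,1).
\end{equation}
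Replace both $\nu_{1}$ and $\nu_{k}$ by $\sqrt{\nu_{1}\nu_{k}}$ and apply the arithmetic-geometric mean inequality.
This gives $(\sqrt{\nu_{1}}-\sqrt{\nu_{k}})^{2}\leq k(\bar\nu-G)$, and hence
\[
\|W-GA\|^{2}\leq k(\nu_{1}-\nu_{k})^{2}\leq C\bar\nu(\bar\nu-G).
\]
Using \eqref{J}, $\av{\bar\nu\chi}\leq1$, and Cauchy-Schwarz, we obtain
\begin{equation}\label{small}
\av{\|W-GA\|}\leq C\sqrt{J},\qquad \rho^{2}\cS\leq\frac{CJ}{\Lambda}.
\end{equation}

By Lemma \ref{norm}$(ii)$, a matrix with entries $O(\rho^{2})$ has seminorm at most $C\rho^{2}\cS$.
So Lemma \ref{expand}$(iv)$ and \eqref{small} give $\|T_{l}-z_{l}A\|\leq C\sqrt{J}$, where $z_{l}:=\av{G(1-|y|^{2})\bar y_{l}}=O(1)$.
Thus $N^{\circ}\leq CJ$ and $N\leq C$.
Lemma \ref{key}$(ii)$ now yields $|t|_{S}\leq C$ and
\[
|S(E)|\leq C\rho\big(\sqrt{\cS J}+1\big)\leq\frac{CJ}{\sqrt\Lambda}+C\rho.
\]
For every $r>0$, we have $\pm E\leq C\rho\,(r\,u_{i}u_{\bar j}+r^{-1}t_{i}\overline{t_{j}})$.
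Taking $r=\cS^{-1/2}$ and applying Lemma \ref{norm}$(ii)$, we get
\[
\|E\|^{2}\leq C\rho^{2}\cS\leq\frac{CJ}{\Lambda}.
\]
For large $\Lambda$, the roots of $E$ therefore lie in $[-1/2,1/2]$, and $A+E\in\Gamma_{k}$.
Since $\log(1+\nu)\geq\nu-\nu^{2}$ on this interval,
\[
\Big(\frac{\sigma_{k}(A+E)}{\sigma_{k}(A)}\Big)^{\frac1k}\geq1+\frac{S(E)-\|E\|^{2}}{k}\geq1-\frac{J}{2}-C\rho.
\]
By \eqref{matrix}, the monotonicity of $\sigma_{k}$, and $\tau\leq C\rho$, it follows that
\begin{equation}\label{center}
G(0)\geq1-\frac{J}{2}-C\rho.
\end{equation}

\par\vspace{2mm}
\textbf{Step 4:} \emph{Use of the hypothesis on $f$.}
All terms in the expansion of $\sigma_{k}(\av{W\chi}+\tau I)$ in powers of $\tau$ are positive.
By \eqref{osc},
\[
\sigma_{k}(A)\geq\tau^{k-1}\sigma_{1}(\av{W\chi})\geq c\rho^{2k-2+\alpha}.
\]
Put $\eta:=\rho^{5\alpha/2}$.
Then $\rho\leq\eta$ and $\rho^{s}\sigma_{k}(A)^{-1/k}\leq C\rho^{3\alpha-\alpha/k}\leq C\eta$.
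Let $G^{e}(y):=(G(y)+G(-y))/2$.
By \eqref{hypB} and \eqref{center},
\[
G^{e}(y)\geq G(0)-C\eta\geq1-\frac{J}{2}-C\eta\quad\text{for }|y|<1.
\]
Since $\chi$ is even, $\av{G^{e}\chi}=1-J$.
Hence $J\leq C\eta$.
Now $G^{e}\geq1-C\eta$ and $\av{G^{e}\chi}\leq1$, so $\av{|G^{e}-1|}\leq C\eta$.

As $\kappa$ is even with mean zero, $\av{G\kappa}=\av{(G^{e}-1)\kappa}$.
Combining \eqref{osc}, Lemma \ref{norm}$(i)$, and \eqref{small}, we conclude that
\[
\alpha\rho^{\alpha}\leq|\av{\sigma_{1}(W)\kappa}|\leq C\sigma_{1}(A)\big(\av{\|W-GA\|}+\av{|G^{e}-1|}\big)\leq C\rho^{5\alpha/4}.
\]
Thus $\rho\geq c$, which contradicts $\rho\leq e^{-c\Lambda}$ once $\Lambda$ exceeds a constant depending only on $K$, $s$, and $(M,\omega)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose smooth functions $\phi_{j}>0$ that are bounded in $\cC^{\gamma}$ and converge uniformly to $f^{\theta}$.
After multiplying them by constants tending to $1$, we may assume that $f_{j}:=\phi_{j}^{1/\theta}$ satisfies \eqref{comp}.
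Let $u_{j}$ be the smooth $k$-admissible solution with density $f_{j}$ \cite{DK17}.

$(i)$ The exponent $a=1/((k-1)\theta)$ satisfies $a\geq2/\gamma\geq1/2$.
By Lemma \ref{power}, the real Hessians of $h_{j}:=\phi_{j}^{a}$ are uniformly bounded below.
Since the $h_{j}$ are uniformly bounded, Taylor's formula along geodesics also bounds $|\nabla h_{j}|$.
Thus \eqref{hypA} holds uniformly.
By Theorem \ref{thmA}, a subsequence of $u_{j}$ converges in $C^{1}(M)$ to a function with bounded Laplacian.
The limit solves \eqref{eq}, because Hessian measures are continuous under uniform convergence.
Bounded solutions are unique by Dinew-Lu \cite{DL}.

$(ii)$ The exponent $a=1/(k\theta)$ satisfies $a\geq1/2$ and $a\gamma>2-2/k$.
By Lemma \ref{power}, the $f_{j}$ satisfy \eqref{hypB} uniformly, with $s=\min\{2,a\gamma\}$.
Theorem \ref{thmB} bounds $\|u_{j}\|_{C^{2}(M)}$, so the limit is $C^{1,1}$.
\end{proof}

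\section{Appendix}

\begin{proof}[Proof of Lemma \ref{elliptic}]
Order the entries decreasingly, so that $\sigma_{k-1;1}$ is the smallest of the $\sigma_{k-1;i}$.
If the lemma fails, compactness gives $\lambda\in\overline{\Gamma}_{k}$ with $\sigma_{1}=1$, $\lambda_{n}\leq-\varepsilon$, and $\sigma_{k-1;1}=0$.
Then $\mu:=(\lambda|1)\in\overline{\Gamma}_{k-1}$ and $\sigma_{k}(\mu)=\sigma_{k}(\lambda)\geq0$.
Maclaurin's inequality forces $\sigma_{k}(\mu)=\sigma_{k-1}(\mu)=0$.
The polynomial $\prod_{j}(t+\mu_{j})$ has only real roots, so a multiple root of one of its derivatives is a root of every preceding derivative.
Hence $\sigma_{j}(\mu)=0$ for all $j\geq k-1$.
All coefficients of the polynomial are therefore nonnegative.
This is impossible, since it has the positive root $-\lambda_{n}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{power}]
Restrict $\phi$ to a unit-speed geodesic defined on all of $\mathbb{R}$, and put $\varphi(t):=\phi(\phi(0)^{1/\gamma}t)/\phi(0)$.
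This scaling preserves the top-order H\"older seminorm.
By Taylor's formula and $|t|^{\gamma}\leq t^{2}+t^{4}$, there is a real number $e$ such that
\[
1+\varphi'(0)t+\Big(\frac{\varphi''(0)}{2}+C\Big)t^{2}+et^{3}+Ct^{4}\geq0\quad\text{for all }t\in\mathbb{R}.
\]
Such a quartic equals $|1+\zeta_{1}t+\zeta_{2}t^{2}|^{2}$ for some complex $\zeta_{1},\zeta_{2}$ with $|\zeta_{2}|^{2}=C$.
Comparing coefficients gives $\varphi''(0)/2+C\geq\varphi'(0)^{2}/4-2\sqrt{C}$.
Scaling back, at every point of the geodesic,
\[
\phi''-\frac{\phi'^{2}}{2\phi}\geq-C\phi^{1-\frac2\gamma},\qquad\text{hence}\qquad(\phi^{a})''\geq-C\phi^{a-\frac2\gamma}\quad\text{for }a\geq\frac12.
\]
This proves the lemma if $a\gamma\geq2$.
If $a\gamma<2$ and $\delta>0$, then $\max\{\phi,\delta\}^{a}$ differs from $\phi^{a}$ by at most $\delta^{a}$, and its distributional second derivative is at least $-C\delta^{a-2/\gamma}$.
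The second difference of $\phi^{a}$ is therefore at least $-2\delta^{a}-C\delta^{a-2/\gamma}|v|^{2}$.
Take $\delta=|v|^{\gamma}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{expand}]
Take holomorphic normal coordinates $z$ at $x$, on a ball of uniform size, such that the transported frame satisfies $e_{i}=\partial/\partial z_{i}+O(|z|^{2})$.
In this proof $\nabla_0$ denotes real coordinate derivatives.

Since $u_{i\bar j}$ is bounded, so is the Euclidean Laplacian of $u$.
Calder\'on-Zygmund operators map $L^{\infty}$ to $\mathrm{BMO}$ \cite[Chapter IV]{Stein}.
Hence $\nabla_0^{2}u$ is uniformly bounded in $\mathrm{BMO}\cap L^1$ on a smaller ball, and its mean over $B_{2\rho}:=\{|z|<2\rho\}$ is $O(\log(1/\rho))$.
Let $P$ be the real pluriharmonic polynomial of degree at most two for which $v:=u-P$ and all $\partial_{i}v$, $\partial_{i}\partial_{j}v$ have mean zero on $B_{2\rho}$.
Since $v_{i\bar j}=u_{i\bar j}$ is bounded, the $\mathrm{BMO}$ bound and Poincar\'e's inequality give
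\begin{equation}\label{bmo}
\begin{gathered}
\frac{1}{|B_{2\rho}|}\int_{B_{2\rho}}\big(|\nabla_0^{2}v|+\rho^{-1}|\nabla_0v|+\rho^{-2}|v|\big)\leq C,\\
|P(0)|+|\nabla_0P(0)|\leq C,\qquad |\nabla_0^{2}P|\leq C\log(1/\rho).
\end{gathered}
\end{equation}
The quantities $a$ and $b$ are linear in $u$.
We write $a=a[P]+a[v]$ and $b=b[P]+b[v]$.

Let $\Phi(z,w):=\exp_{z}\big(\sum_{i}w_{i}e_{i}(z)\big)$.
Expand $P(\Phi(z,w))$ in $w$, and use $\Delta P=0$ and $\rho|\nabla_0^{2}P|\leq C$.
This gives
\[
a[P]=O(1),\qquad b[P]=c_{n}\big(\partial_{i}\partial_{j}P-\Gamma_{ij}^{l}\partial_{l}P\big)e_{1}^{i}e_{1}^{j}+O(1),
\]
where both errors are bounded in $C^{2}$ as functions of $z$.
At $z=0$, the Christoffel symbols and the first derivatives of $e_1^i$ vanish, while $\partial_i\partial_jP$ is constant.
Consequently, at $z=0$,
\begin{equation}\label{Ppart}
b[P]_{\bar j}=O(1),\qquad \nabla_0^{2}\,b[P]=O(1+|\nabla_0^{2}P|).
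\end{equation}
By \eqref{bmo}, $b[v]=O(1)$ at $x$.
So $b(x,\xi,\rho)=c_{n}\xi^{i}\xi^{j}\partial_{i}\partial_{j}P+O(1)$ for every unit $\xi$.
This proves the bound for $\Lambda$ in $(i)$, and shows that $|\nabla_0^{2}P|\leq C(1+\Lambda)$.

Next put $V:=v\circ\Phi$.
The smooth map $\Phi(z,w)-z-w$ is $O((|z|+|w|)^{3})$.
By the chain rule, each of $V_{z_{i}\bar z_{j}}$, $V_{w_{i}\bar z_{j}}$, $V_{w_{i}\bar w_{j}}$ at $(0,\rho y)$ equals
\[
W_{i\bar j}(y)-\delta_{ij}+O\big(\rho^{2}+\rho^{2}|\nabla_0^{2}v|\circ\Phi+\rho|\nabla_0v|\circ\Phi\big).
\]
By \eqref{bmo}, the error is $O(\rho^{2})$ in $L^{1}(dy)$.
Together with the estimates for $P$, this proves $(ii)$ and $(iii)$.
Define
\[
T_{i\bar jl}:=\av{V_{w_{i}\bar w_{j}}(0,\rho y)(1-|y|^{2})\bar y_{l}}=\rho^{-1}\av{V_{\bar w_{j}}(0,\rho y)\,\bar y_{i}\bar y_{l}}.
\]
The second expression comes from integration by parts, and shows the symmetry in $i$ and $l$.
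In the same way,
\[
b[v]_{\bar j}=\rho^{-1}\av{V_{w_{1}\bar z_{j}}(0,\rho y)(1-|y|^{2})\bar y_{1}}=\rho^{-1}T_{1\bar j1}+O(\rho).
\]
With \eqref{Ppart}, this proves $(iv)$.

Finally, let $U(w):=u(\exp_{x}w)$ and $R:=\sum_{i}U_{w_{i}\bar w_{i}}$.
The chain rule and \eqref{bmo} give $R(\rho y)=\sigma_{1}(W(y))-n+O(\rho)$ in $L^{1}(dy)$.
Green's formula on the unit ball, with the harmonic polynomials $1$ and $\bar y_{1}^{2}$, gives
\[
(D+2)a=2\av{R(\rho y)(1-|y|^{2})},\qquad Db=2\av{R(\rho y)(1-|y|^{2})\bar y_{1}^{2}}.
\]
The first identity shows that $D(\rho^{2}a)=O(\rho^{2})$, so $|a|\leq C$.
For a polynomial $\varphi$ vanishing on $|y|=1$, we have
\[
D\av{R(\rho y)\varphi}=-\av{R(\rho y)\operatorname{div}(\varphi y)},\qquad \av{\operatorname{div}(\varphi y)}=0,
\]
and $\operatorname{div}(\varphi y)$ is even if $\varphi$ is.
Since $(1-|y|^{2})\bar y_{1}^{2}$ is also even with mean zero, $(v)$ follows.
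\end{proof}

\end{document}
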